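\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\KdV}{\mathrm{KdV}}
\newcommand{\ul}{\underline}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Internal waves generated by a moving ship: existence without surface tension, and the forced Korteweg-de Vries approximation}
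\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euler equations for two layers of fluid under a rigid lid that carries a moving ship. Without surface tension this system is ill-posed in Sobolev spaces, and its forced Korteweg-de Vries approximation has been justified only under the assumption that a suitable solution exists. We remove this assumption. For a hull of finite regularity, any Froude number and any $T>0$, the solution starting from rest exists up to time $T/\mu$, where $\mu\ll1$ is the shallowness parameter. It stays within $O(\mu)$ of the approximation, and this rate is optimal. We also treat initial data that are analytic in a strip of width $\sqrt\mu$. The proof uses a radius of analyticity that depends on the position.
\end{abstract}

\section{Introduction}
A ship sailing on light water that lies over heavier water loses energy to the waves it raises on the interface. This is the dead-water phenomenon, explained by Ekman~\cite{Ek}; see~\cite{MVD} for modern experiments. Duch\^ene~\cite{D} derived nonlinear models for it from the two-layer Euler equations. In the long wave regime he obtained two forced Korteweg-de Vries (KdV) equations. He proved that on a time interval $[0,T/\mu]$ their error is $O(\mu\sqrt t)$, and that it is $O(\mu)$ when the initial data, multiplied by $1+x^2$, belong to a Sobolev space.

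These estimates are conditional: they concern a family of exact solutions that is \emph{assumed} to exist and to be bounded on $[0,T/\mu]$. The assumption is a serious one, because the Kelvin-Helmholtz instability makes the system ill-posed in Sobolev spaces~\cite{ITT,KL}. For a flat lid, Lannes~\cite{L13} constructed solutions over large times when the surface tension is positive and a stability criterion holds. Later justifications of two-layer models either rely on his theorem~\cite{D2} or again assume existence~\cite{DI}. Without surface tension, analytic solutions exist for short times~\cite{SS}, and nearly flat analytic vortex sheets in a homogeneous fluid exist for long times~\cite{CO,DR}. For a single layer, where there is no instability, Iguchi~\cite{Ig} justified the forced KdV equation. Also for a single layer, Alazard, Burq and Zuily~\cite{ABZ} showed that waves of size $\varepsilon$ produced by a non-analytic source on the bottom remain analytic up to time $c/\varepsilon$. We know of no existence result for two layers without surface tension on the KdV time scale, even with a flat lid.

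\medskip

We prove the following, with zero surface tension.
\begin{enumerate}
\item The solution exists on $[0,T/\mu]$ for \emph{every} $T$, once $\mu$ is small. The hull need not be analytic, and no rate of decay is required of the hull or of the initial data.
\item The error of the KdV approximation is $O(\mu(1+\M(t)))$, where $\M(t)$ is the largest integral of the initial data over an interval of length at most $t$. For $t\ge1$ this contains both rates of~\cite{D}. It gives $O(\mu)$ for all integrable data, in particular for a start from rest.
\item At the critical speed, the rate $\mu$ cannot be improved for any nonzero hull.
\end{enumerate}

The heuristic picture is as follows. In units of the depth, the waves have amplitude $\mu$ and length $\mu^{-1/2}$, and the KdV time is $\mu^{-3/2}$. Gravity stabilizes the wave numbers $|k|\lesssim\mu^{-2}$. Higher wave numbers grow at the rate $|w||k|$, where $w=O(\mu)$ is the shear, so the radius of analyticity decreases at the rate $|w|$. A radius that is uniform in space is therefore exhausted at time $\mu^{-1}$, which is too early. However, the unstable short waves hardly move, whereas the shear travels with speed $\pm1$. The loss at a given point is only $\int|w(t,x)|\,dt$, and this tends to zero with $\mu$. We record this local loss in a time-dependent analytic change of the horizontal variable.

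Several of our tools are borrowed. Energy estimates with a decreasing radius go back to Kato and Masuda~\cite{KM}, and the weights of Appendix~\ref{app:ell}, which depend on the height, are those of~\cite{ABZ}. Our change of variable plays the part of Alinhac's ghost weight~\cite{Al}. The linearization follows Lannes~\cite{L05,L13}, and its symmetry reflects the Hamiltonian structure found in~\cite{BB}. A bound on the primitive of the data was used for the KdV limit of the Gross-Pitaevskii equation in~\cite{BGSS}.

\paragraph{Outline of the paper.}
Section~\ref{sec:eq} contains the equations, the results and the properties of the Dirichlet-Neumann operators. The solution is then built in three stages. Section~\ref{sec:long} treats the long waves and compares them with the KdV approximation. Section~\ref{sec:mid} adds the wave numbers below the instability threshold, and Section~\ref{sec:high} adds the remaining ones. Section~\ref{sec:disc} discusses the scope of the results. The elliptic estimates and the proof of optimality are in the appendices.

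\paragraph{Notations.}
We set $D=-i\px$, $\langle k\rangle=(1+k^2)^{1/2}$ and $\Lambda=\langle D\rangle$. The projection onto the frequencies $|k|\le L$ is $\Pi_L$. The norm and inner product of $L^2(\RR)$ are $|\cdot|_2$ and $(\cdot,\cdot)$. With $\Ch_\sigma=\cosh(\sigma D)$, the space $H^s_\sigma$ has the norm $|f|_{s,\sigma}=|\Lambda^s\Ch_\sigma f|_2$, and $\XX^s_\sigma=H^{s+1}_\sigma\times H^s_\sigma$. For a holomorphic function $m$ we write $|m|_*=\sup_{|\im x|<1}|m(x)|$.

Since $e^{\pm\sigma D}m=m_\pm e^{\pm\sigma D}$ with $m_\pm=m(\cdot\mp i\sigma)$, we have
\begin{equation}\label{conj}
\Ch_\sigma m\,\Ch_\sigma^{-1}=\tfrac12(m_++m_-)+\tfrac12(m_+-m_-)\tanh(\sigma D).
\end{equation}
Cauchy's inequalities and the usual bound on $[\Lambda^s,m]$ then give, for $0\le\sigma\le\frac12$ and $|s|\le4$,
\begin{equation}\label{mult}
|mf|_{s,\sigma}\le C|m|_*|f|_{s,\sigma},\qquad
\big|\Lambda^s\Ch_\sigma(mf)-m\Lambda^s\Ch_\sigma f\big|_2\le C|m'|_*|f|_{s,\sigma}.
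\end{equation}

\section{The full Euler system}\label{sec:eq}
\subsection{The basic equations}
We work in the frame where the fluid is at rest at infinity. The unit of length is the depth of the upper layer, and the unit of velocity is the speed of long internal waves. The density ratio $\gamma$, the depth ratio $\delta$ and the Froude number $\Fr$ satisfy
\begin{equation}\label{param}
0<\gamma<1,\qquad 0<\delta_{\min}\le\delta\le\delta_{\max},\qquad 0\le\Fr\le\Fr_{\max}.
\end{equation}
We set $g=\gamma+\delta$ and $\bar\sigma=\frac12\min(1,1/\delta_{\max})$. The upper layer (index $1$) is $\{\eta<z<1+b\}$ and the lower layer (index $2$) is $\{-1/\delta<z<\eta\}$. The lid $b$ travels with speed $\Fr$.

The velocity in layer $i$ is $(\partial_z\Psi_i,-\px\Psi_i)$, where $\Psi_i$ is harmonic and has finite energy. The kinematic conditions say that $\Psi_2=0$ on the bottom, $\Psi_1=\Fr\, b$ on the lid, and $\Psi_1=\Psi_2=q$ on the interface, with $\pt\eta+\px q=0$. Let $(V_i,B_i)$ be the velocity at the interface and let $w_i=V_i+\eta_xB_i$. Then
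\begin{equation}\label{VB}
w_i=(\partial_z-\eta_x\px)\Psi_i\big|_{z=\eta},\qquad B_i=\frac{\eta_xw_i-q_x}{1+\eta_x^2}.
\end{equation}
The unknown is $W=(\eta,w)$, where $w=w_2-\gamma w_1$ is the shear velocity; this relation determines $q$. With zero surface tension, the full Euler system of~\cite[Section~2.1]{D} reads
\begin{equation}\label{euler}
\pt W+\px\F(W,b)=0,\qquad \F=(q,\mathcal B),
\end{equation}
where $\mathcal B=g\eta+\mathcal B_2-\gamma\mathcal B_1$ and $\mathcal B_i=\frac12w_i^2-\frac12(1+\eta_x^2)B_i^2$.

\subsection{The long wave regime, and description of the results}
Let $\mu=\kappa^2$ be small, let $\zeta_1$ be the shape of the hull, and let $\ell(t,x)=\zeta_1(x-\Fr\,t)$. We set
\begin{equation}\label{scale}
W(t,x)=\mu\,U(\kappa t,\kappa x),\qquad U=(\zeta,v),\qquad b(t,x)=\mu^2\ell(\kappa t,\kappa x).
\end{equation}
This is Regime~2 of~\cite{D} with $\epsilon_2=\alpha=\mu$. Other fixed ratios between these parameters amount to multiplying the data by constants. Put
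\[
\lambda=\frac32\,\frac{\delta^2-\gamma}{g},\qquad \nu=\frac{1+\gamma\delta}{6\delta g},\qquad \mathfrak f=\frac{\gamma\Fr}{2g},\qquad
J_\pm(u)=\mp\Big(\nu\px^2u+\frac\lambda2u^2\Big)-\mathfrak f\,\ell .
\]
Given $U^0=(\zeta^0,v^0)$, the KdV approximation is $U_\KdV=(u_++u_-,\,g(u_+-u_-))$, where
\begin{equation}\label{kdv}
(\pt\pm\px)u_\pm=\mu\,\px J_\pm(u_\pm),\qquad u_\pm|_{t=0}=\tfrac12(\zeta^0\pm v^0/g).
\end{equation}
(The forcing coefficient printed in~\cite[Section~4.2]{D} is $\gamma\Fr$. Diagonalizing the Boussinesq system of that paper gives $\mathfrak f$.) Finally, let
\[
\M(t)=\sup_{x\in\RR,\ 0\le l\le t}\Big|\int_x^{x+l}U^0(y)\,dy\Big|\ \le\ \min\big(\sqrt t\,|U^0|_2,\ |U^0|_{L^1}\big).
\]

\begin{Theorem}\label{main}
Let $T,M,\sigma_0>0$, let $s\ge3$ be an integer, $s_*=6s+200$, and let $\mathfrak K$ be a compact subset of $L^2(\RR)^3$. There are $\mu_0,\sigma_*,C>0$ with the following property. Let $0<\mu\le\mu_0$, assume~\eqref{param}, and let $(U^0,\zeta_1)\in\mathfrak K$ be real valued with
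\[
|U^0|_{s_*,\sigma_0\sqrt\mu}+|\zeta_1|_{H^{s_*}}\le M.
\]
Then~\eqref{euler}--\eqref{scale} has a solution $U\in C^1([0,T/\mu];H^s_{\sigma_*\sqrt\mu})$ with $U(0)=U^0$. It is unique among the solutions that are continuous with values in $H^3_\sigma$ for some $\sigma>0$. For all $t\in[0,T/\mu]$, one has $|U(t)|_{H^s}+|\pt U(t)|_{H^s}\le C$ and
\begin{equation}\label{error}
|U(t)-U_\KdV(t)|_{H^s}\le C\mu\,(1+\M(t)).
\end{equation}
\end{Theorem}

\begin{Remark}
For the ship problem with $U^0=0$ and a fixed hull, $\mathfrak K$ is a point and the only hypothesis is $\zeta_1\in H^{s_*}$. This covers the compactly supported hull used in the simulations of~\cite{D}. Moreover, any fixed $U^\sharp\in H^{s_*}$ is within $O(\mu^{(s_*-s)/2})$, in $H^s$, of the admissible datum $U^0=\Pi_{1/\sqrt\mu}U^\sharp$.
\end{Remark}

\begin{Proposition}\label{sharp}
Fix $\gamma$, $\delta$, $T$, and let $\Fr=1$, $U^0=0$ and $0\ne\zeta_1\in H^{s_*}$. Then
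\[
\liminf_{\mu\to0}\ \mu^{-1}\sup_{0\le t\le T/\mu}|U(t)-U_\KdV(t)|_2>0.
\]
\end{Proposition}

From now on we assume, as we may, that $\sigma_0\le\bar\sigma$ and that $\mu$ is small. Constants and the symbols $O$, $o$ are uniform over the parameters and data allowed in Theorem~\ref{main}.

\subsection{The Dirichlet-Neumann operators}
Let $N_2q=w_2$, and let $N_1q$ be the value of $-w_1$ when the Dirichlet datum on the lid is replaced by zero. Put $N=N_2+\gamma N_1$. For real $(\eta,b)$ these operators are symmetric, by Green's formula. For $\eta=b=0$ they are
\[
N_1^0=D\coth D,\qquad N_2^0=D\coth(D/\delta),\qquad N^0=N_2^0+\gamma N_1^0 .
\]
We need estimates that survive a change of the horizontal variable. Let $x=\chi(X)$ be an increasing diffeomorphism of $\RR$ and let $a=1/\chi'$. In the next lemma, functions are regarded as functions of $X$, so that $\px=a\partial_X$, and all norms are taken in $X$.

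\begin{Lemma}\label{ell}
There is $\varepsilon_0>0$ such that the following holds, uniformly for $0\le\sigma\le\bar\sigma$ and $|a-1|_*\le\varepsilon_0$.
\begin{enumerate}
\item[(a)] $\F$ extends to a bounded holomorphic map from the ball of radius $\varepsilon_0$ of $\XX^{3/2}_\sigma\times H^{5/2}$ into $\XX^{3/2}_\sigma$. So do $V_i$ and $B_i$, with values in $H^{3/2}_\sigma$.
\item[(b)] Let $\sigma=0$, $a=1$, and let $j\ge1$ be an integer. Then (a) remains true when each norm $\|f\|$ is replaced by $\|f\|_{[j]}=\kappa^{1/2}\|\langle D/\kappa\rangle^jf\|$, with a radius and a bound independent of $\kappa\in(0,1]$.
\item[(c)] Let $|m|_*$ and $|1/m|_*$ be finite, $|\eta|_*+|b|_*+|m'/m|_*\le\varepsilon_0$, and $-\frac12\le r\le\frac52$. Then
\[
mN_im^{-1}:H^{r+1}_\sigma\to H^r_\sigma\qquad\text{and}\qquad mN^{-1}m^{-1}:H^r_\sigma\to H^{r+1}_\sigma
\]
are uniformly bounded. They are holomorphic and Lipschitz functions of $(\eta,b)$ for the norm $|\cdot|_*$.
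\end{enumerate}
\end{Lemma}

The proof is in Appendix~\ref{app:ell}. When $a=1$ these maps commute with real translations. By holomorphy they also commute with complex translations, whenever the translated arguments stay in the ball.

\begin{Lemma}\label{lin}
At a real, smooth and small state $(W,b)$, the derivative $D_W\F(W,b)(\xi,\omega)=(\dot q,\dot{\mathcal B})$ is given by
\begin{equation}\label{linear}
\dot q=N^{-1}(\omega+\T\xi),\qquad \dot{\mathcal B}=\mathfrak a\,\xi+\T^*\dot q-\mathcal Q\xi .
\end{equation}
Here, as compositions of operators and with $B=B_2-\gamma B_1$,
\begin{gather*}
\T=N_2V_2+\gamma N_1V_1-\px B,\qquad \T^*=V_2N_2+\gamma V_1N_1+B\px,\\
\mathcal Q=V_2N_2V_2+\gamma V_1N_1V_1,
\end{gather*}
and $\mathfrak a$ is the function $g+V_2(B_2)_x-\gamma V_1(B_1)_x$. Hence $D_W\F=SA$, where $S$ exchanges the two components and $A$ is symmetric.
\end{Lemma}

\begin{proof}
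The variation of $\Psi_i$ is harmonic, vanishes on the wall, and equals $\dot q-V_i\xi$ on the interface. Differentiating~\eqref{VB} and using $\Delta\Psi_i=0$, we find
\[
\dot w_i=(-1)^iN_i(\dot q-V_i\xi)+\px(B_i\xi),\qquad
\dot{\mathcal B}_i=V_i\dot w_i+B_i\dot q_x-B_iV_i\xi_x .
\]
Since $\omega=\dot w_2-\gamma\dot w_1$, this gives~\eqref{linear}.
\end{proof}

\begin{Lemma}\label{expand}
Let $U$ and $\ell$ be bounded in $H^{j+5}$, with spectrum in $|k|\le1/\kappa$, and let $(W,b)$ be given by~\eqref{scale}. Then $\mu^{-1}\F(W,b)(\cdot/\kappa)=F_B(U)+O(\mu^2)$ in $H^{j+1}$, where
\[
F_B(U)=\Big(\frac vg+\frac{2\mu\nu}g\px^2v+\frac{2\mu\lambda}{3g}\zeta v+2\mu\mathfrak f\ell,\ \ g\zeta+\frac{\mu\lambda}{3g}v^2\Big).
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{ell}(b), $\F$ equals its linear part plus its quadratic part in $W$, up to $O(\mu^3)$ in the norm $\|\cdot\|_{[j+1]}$. The linear part is $\big((N^0)^{-1}(w+\gamma\Fr\frac D{\sinh D}b),\,g\eta\big)$. When $b=0$, $q$ is linear in $w$. By Lemma~\ref{lin}, the quadratic part is therefore
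\[
\Big((N^0)^{-1}\T\eta,\ \tfrac12\big(w_2^2-\gamma w_1^2-(1-\gamma)q_x^2\big)\Big),
\]
where the coefficients are those of the flat interface: $q=(N^0)^{-1}w$, $V_i=w_i=(-1)^iN_i^0q$ and $B_i=-q_x$. It remains to expand the multipliers, using $k\coth(hk)=1/h+hk^2/3+O(k^4)$.
\end{proof}

\section{The long waves}\label{sec:long}
Set
\[
n=s+25,\qquad j=6(n+3),\qquad L=\kappa^{-1/6},\qquad T_\kappa=T/\kappa^3 .
\]
Thus $L^{-12}=\mu$, $L^{-j}=\kappa^{n+3}$ and $j+16\le s_*$. Let $W^0=\mu U^0(\kappa\,\cdot)$ and $\ul b=\Pi_{\kappa L}b$. We define $\ul W=(\ul\eta,\ul w)$ by the ordinary differential equation
\begin{equation}\label{low}
\pt\ul W+\px\Pi_{\kappa L}\F(\ul W,\ul b)=0,\qquad \ul W(0)=\Pi_{\kappa L}W^0 .
\end{equation}
Let $\ul U=(\ul\zeta,\ul v)$ correspond to $\ul W$ through~\eqref{scale}, and let $\ul u_\pm=\frac12(\ul\zeta\pm\ul v/g)$.

\subsection{The Korteweg-de Vries approximation}
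\begin{Proposition}\label{Plow}
$\ul U$ exists and is bounded in $H^{j+5}$ on $[0,T/\mu]$. On this interval, $(\pt\pm\px)\ul u_\pm=O(\mu)$ in $H^j$, and $|\ul U(t)-U_\KdV(t)|_{H^j}\le C\mu(1+\M(t))$.
\end{Proposition}

\begin{proof}
\emph{Step 1: Bounds on $u_\pm$.} In the variables $(\mu t,x\mp t)$, \eqref{kdv} is a KdV equation on $[0,T]$. Its coefficients do not depend on $\mu$, and its data and forcing are bounded in $H^{j+15}$. Such an equation has a global solution in $H^{j+15}$~\cite{BZ}. Differentiating in time the first three conserved functionals of the unforced equation bounds the solution in $H^2$. The estimate $\frac d{d\tau}|u|_{H^r}\le C|\px u|_{L^\infty}|u|_{H^r}+C$ then bounds it in $H^{j+15}$. Only the norms of the data and of the forcing are used, so the bounds are uniform in $\mu$ and $\Fr$.

\smallskip
\emph{Step 2: A corrector.} In the variables $\frac12(\zeta\pm v/g)$, the system $\pt U+\px F_B(U)=0$ is
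\begin{equation}\label{diag}
(\pt\pm\px)u_\pm=\mu\px J_\pm(u_\pm)\pm\mu\px\Big(\nu\px^2u_\mp+\frac\lambda6u_\mp^2+\frac\lambda3u_+u_-\Big).
\end{equation}
Fix $t_0\in[1,T/\mu]$ and put $m_0=1+\M(t_0)\le C/\kappa$. From now on $u_\pm$ is the solution of~\eqref{kdv}, with initial value $u^0_\pm$. Let
\[
y^0_\pm(x)=\frac1{t_0}\int_0^{t_0}u_\pm^0(x+l)\,dl,\qquad
Z^0_\pm(x)=-\frac1{t_0}\int_0^{t_0}\!\!\int_x^{x+l}u^0_\pm(x')\,dx'\,dl .
\]
Then $u^0_\pm=\px Z^0_\pm+y^0_\pm$, $|Z^0_\pm|\le Cm_0$, and $y^0_\pm=O(m_0/t_0)$ in $W^{j+14,\infty}$. Set $y_\pm=y^0_\pm(x\mp t)$, and solve $(\pt\pm\px)Z_\pm=\mu J_\pm(u_\pm)$ with data $Z^0_\pm$. By~\eqref{kdv}, $u_\pm=\px Z_\pm+y_\pm$ at all times. Hence $Z_\pm=O(m_0)$ in $W^{j+14,\infty}$, and
\[
(\pt\pm\px)(u_\pm Z_\mp)=\pm2u_\pm(u_\mp-y_\mp)+O(\mu m_0)\quad\text{in }H^{j+1}.
\]
Define
\[
k_\pm=\frac12\Big(\nu\px^2u_\mp+\frac\lambda6u_\mp^2\Big)+\frac\lambda6\px(u_\pm Z_\mp),
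\]
which is $O(m_0)$ in $H^{j+13}$. The functions $u_\pm+\mu k_\pm$ satisfy~\eqref{diag} up to the residual
\[
\mp\tfrac{\mu\lambda}3\px(u_\pm y_\mp)+O(\mu^2m_0)=O(\mu m_0/t_0)\quad\text{in }H^j .
\]
Let $U^a$ be the image under $\Pi_L$ of the corresponding pair $(\zeta,v)$. Since $L^{-12}=\mu$, we have $U^a-U_\KdV=O(\mu m_0)$ and $\pt U^a+\px\Pi_LF_B(U^a)=O(\mu m_0/t_0)$ in $H^j$.

\smallskip
\emph{Step 3: Convergence.} Let $e=\ul U-U^a$, and suppose that $|e|_{H^j}\le L^{-5}$. Then $\ul U$ is bounded in $H^{j+5}$, so Lemma~\ref{expand} applies. It gives
\[
\pt e+\px S\Pi_LA_Be=O\big(\mu L|e|_{H^j}^2+\mu m_0/t_0\big)\quad\text{in }H^j,
\]
where $SA_B=D_UF_B(U^a)$. The operator $A_B$ is symmetric. On the range of $\Pi_L$ it equals $\mathrm{diag}(g,1/g)+O(\mu L^2)$, so $E=\sum_{i\le j}(A_B\px^ie,\px^ie)$ is equivalent to $|e|^2_{H^j}$. The operator $\px S\Pi_L$ is skew-symmetric, $\pt A_B=O(\mu)$, and $|\px[\px^i,A_B]e|_2\le C\mu|e|_{H^j}$. Therefore
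\[
E'\le C\mu E+C\mu m_0t_0^{-1}E^{1/2}.
\]
Since $e(0)=O(\mu m_0)$, we get $|e|_{H^j}\le C\mu m_0\le C\kappa\ll L^{-5}$ on $[0,t_0]$. The choice $t_0=T/\mu$ closes the bootstrap, and the choice $t_0=\max(1,t)$ gives the error bound. The bound on $(\pt\pm\px)\ul u_\pm$ follows from Lemma~\ref{expand}.
\end{proof}

In the variables of~\eqref{euler}, $(\ul W,\ul b)$ has its spectrum in $[-1,1]$. Its translates by $iy$, $|y|\le4$, therefore satisfy the same bounds, and Lemma~\ref{ell}(b) applies to them. From now on $V_i$, $B_i$, $N_i$, $A$, \dots\ are evaluated at $(\ul W,\ul b)$. For $0\le t\le T_\kappa$, $|\im x|\le4$ and $0\le i\le3$, we obtain
\begin{equation}\label{back}
\begin{gathered}
\px^i(\ul W,\ul b,V_1,V_2)=O(\kappa^{2+i}),\qquad \pt\px^i(\ul W,\ul b,V_1,V_2,B_1,B_2)=O(\kappa^{3+i}),\\
V_1=-\frac{\ul w}g+O(\kappa^4),\qquad V_2=\frac{\delta\,\ul w}g+O(\kappa^4),\qquad B_1,\,B_2=-\frac{\px\ul w}g+O(\kappa^4).
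\end{gathered}
\end{equation}
The translates of $\F(\ul W,\ul b)$ are $O(\mu)$ in the norm $\|\cdot\|_{[j]}$. Since $L^{-j}=\kappa^{n+3}$, it follows that
\begin{equation}\label{res}
\|(1-\Pi_{\kappa L})\F(\ul W,\ul b)\|_{\XX^{3/2}_{\sigma_0}}+\|W^0-\ul W(0)\|_{\XX^{3/2}_{\sigma_0}}+|b-\ul b|_{H^{7/2}}\le C\kappa^{n+3}.
\end{equation}

\subsection{The shear seen at a fixed point}
The next lemma is the only place where $\mathfrak K$ is used.

\begin{Lemma}\label{shear}
As $\mu\to0$, one has $\displaystyle\ \varpi:=\sup_{x\in\RR}\ \kappa\int_0^{T/\mu}\sum_{i\le2}|\px^i\ul v(t,x)|\,dt\to0$.
\end{Lemma}

\begin{proof}
Let $\phi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $\rho\ge1$ let $\phi_\rho=\phi((x\mp t)/\rho)$. By~\eqref{kdv},
\[
\frac d{dt}|\phi_\rho u_\pm|_2^2=O(\mu/\rho)-2\mu\mathfrak f\int\phi_\rho^2u_\pm\px\ell\,dx .
\]
If $|\Fr\mp1|\le\mu\rho/(2T)$, the last term is at most $C\mu|\zeta_1'|_{L^2(|x|>\rho/2)}$. Otherwise we write $\px\ell=(\pm1-\Fr)^{-1}(\pt\pm\px)\ell$ and integrate by parts in $(t,x)$. Since $(\pt\pm\px)u_\pm=O(\mu)$, the time integral of the last term is then at most $C\mu/|\Fr\mp1|\le C/\rho$. The set $\mathfrak K$ is compact, and the data are bounded in $H^{s_*}$. Hence $\sup_t|\phi_\rho u_\pm|_2\to0$ as $\rho\to\infty$, uniformly.

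Let $f=\phi_\rho\px^i\ul u_\pm$ with $i\le2$. Proposition~\ref{Plow} and interpolation give $\sup_t|f|_2\le\varepsilon(\rho)+C\kappa^{1/3}$, where $\varepsilon(\rho)\to0$. They also give $|(\pt\pm\px)f|_2\le C\mu$. We integrate in time the identity
\[
\frac d{dt}\int_x^\infty f^2=\pm f(t,x)^2+2\int_x^\infty f\,(\pt\pm\px)f
\]
and get $\int_0^{T/\mu}f(t,x)^2dt\le C\sup_t|f|_2$. For fixed $x$, one has $\phi_\rho=1$ except during a time at most $4\rho$. By the Cauchy-Schwarz inequality,
\[
\varpi\le C\kappa\rho+C\big(\varepsilon(\rho)+\kappa^{1/3}\big)^{1/2}.
\]
Let $\kappa\to0$, and then $\rho\to\infty$.
\end{proof}

\section{The short waves}
In this section we use the variables of~\eqref{euler}, and $0\le t\le T_\kappa$.

\subsection{Below the Kelvin-Helmholtz threshold}\label{sec:mid}
\begin{Proposition}\label{Pmid}
There are $c_*,\sigma_1>0$ such that, with $K=c_*\kappa^{-4}$, the solution of
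\[
\pt W_K+\px\Pi_K\F(W_K,b)=0,\qquad W_K(0)=\Pi_KW^0
\]
exists on $[0,T_\kappa]$ and satisfies $|W_K-\ul W|_{r,\sigma_1}\le C_r\kappa^n$ for every $r$.
\end{Proposition}

\begin{proof}
\emph{Step 1: Bounds on $A$.} Let $\E^r=H^r\times H^{r-1/2}$ and $\E^r_*=H^r\times H^{r+1/2}$. The dual of $\E^r$ is $\E_*^{-r}$, and $\px S$ maps $\E^0_*$ into $\E^{-1/2}$. Let $A_0=\mathrm{diag}(g,(N^0)^{-1})$. By~\eqref{linear}, \eqref{back} and Lemma~\ref{ell}(c), the entries of $A-A_0$ have
\[
\text{orders }\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and norms }\ O\begin{pmatrix}\kappa^4&\kappa^2\\ \kappa^2&\kappa^2\end{pmatrix}.
\]
The operator $A_\sigma=e^{\sigma D}Ae^{-\sigma D}$ is given by the same formulas as $A$, with all coefficients translated by $-i\sigma$. Hence, for $0<\sigma\le\sigma_0$, the entries of $\sigma^{-1}(A_\sigma-A)$ and of $\pt A$ obey the same bounds with one more factor $\kappa$. We take $c_*\le1$. For $f=\Pi_Kf$, it follows that
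\begin{gather}
\|(A-A_0)f\|_{\E_*^r}\le C(\sqrt{c_*}+\kappa^2)\|f\|_{\E^r},\qquad r\in\{0,\tfrac12\},\label{A1}\\
\|(\pt A)f\|_{\E^0_*}+\sigma^{-1}\|(A_\sigma-A)f\|_{\E^0_*}\le C\kappa^3\|f\|_{\E^{1/2}}.\label{A2}
\end{gather}

\smallskip
\emph{Step 2: Energy estimate.} The difference $R=W_K-\ul W$ satisfies $\pt R+\px S\Pi_KAR=F$, with
\[
F=-\px\Pi_K\big[\F(\ul W+R,b)-\F(\ul W,\ul b)-SAR\big]-\px(\Pi_K-\Pi_{\kappa L})\F(\ul W,\ul b).
\]
Let $\sigma(t)=\sigma_0e^{-C_1\kappa^3t}$, $f=e^{\sigma D}R$ and $E=(Af,f)$. Since $R$ is real, the Sobolev norms of $f$ are equivalent to the $H^r_\sigma$ norms of $R$. For small $c_*$, \eqref{A1} shows that $E$ is equivalent to $\|f\|^2_{\E^0}$. Also $|\hat R|$ is even, so $(A_0f,Df)$ carries the Fourier weight $k\sinh(2\sigma k)$, which is at least $(\frac12\langle k\rangle-C/\sigma)\cosh(2\sigma k)$. Using~\eqref{A1} again, we can fix $c_*$ so that
\[
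\re(Af,Df)\ge c\|f\|_{\E^{1/2}}^2-C\sigma^{-1}E,\qquad c>0 .
\]
The equation for $f$ is
\[
\pt f=-\px S\Pi_KAf-\px S\Pi_K(A_\sigma-A)f-C_1\kappa^3\sigma Df+e^{\sigma D}F.
\]
The first term on the right does not contribute to $E'$, by skew-symmetry. By~\eqref{A1} and~\eqref{A2}, the second contributes at most $C\kappa^3\sigma\|f\|^2_{\E^{1/2}}$. Furthermore,
\[
|((\pt A)f,f)|\le C\kappa^3\big(\sigma\|f\|_{\E^{1/2}}^2+\sigma^{-1}E\big).
\]
None of these constants depends on $\sigma$. We fix $C_1$ so large that the third term absorbs all the multiples of $\kappa^3\sigma\|f\|^2_{\E^{1/2}}$. Since $\sigma\ge\sigma_0e^{-C_1T}$, we obtain
\[
E'\le C\kappa^3E+C\|e^{\sigma D}F\|_{\E^0}E^{1/2}.
\]

\smallskip
\emph{Step 3: Bootstrap.} Suppose that $E^{1/2}\le\kappa^{24}$. Then $\|R\|_{\XX^{3/2}_\sigma}\le CK^{5/2}E^{1/2}\le C\kappa^{-10}E^{1/2}$ is small. Lemma~\ref{ell}(a) and~\eqref{res} give
\[
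\|e^{\sigma D}F\|_{\E^0}\le C(\kappa^{-20}E+\kappa^{n+3})\le C(\kappa^4E^{1/2}+\kappa^{n+3}).
\]
By Gronwall's lemma and~\eqref{res}, $E^{1/2}\le C\kappa^n\ll\kappa^{24}$. The solution therefore extends to $[0,T_\kappa]$, and we may take $\sigma_1=\frac12\sigma_0e^{-C_1T}$.
\end{proof}

By Lemma~\ref{ell}(a), $\F(W_K,b)$ is bounded in $\XX^{3/2}_{\sigma_1}$. So $W_K$ solves the exact problem up to an exponentially small error:
\begin{equation}\label{expsmall}
|(1-\Pi_K)\px\F(W_K,b)|_{0,\sigma_1/2}+|(1-\Pi_K)W^0|_{0,\sigma_1/2}\le Ce^{-\sigma_1K/2}.
\end{equation}
To remove this error we can afford any growth of size $e^{o(\kappa^{-4})}$, but the total loss of radius must stay below a fraction of $\sigma_1$.

\subsection{Above the threshold}\label{sec:high}
Let $\sigma_2=\sigma_1/8$. Let $\beta\ge1$ be a large constant, to be fixed below, and set $\iota=\sigma_2/(2\beta T)$. In this subsection $C$ is independent of $\beta$, while $C'$ and the symbols $O$, $o$ may depend on it. We take $\kappa$ small in terms of $\beta$.

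\subsubsection{The local radius of analyticity}
Let $\mathbf w=(\ul w,\kappa^{-1}\px\ul w,\kappa^{-2}\px^2\ul w)$ and define
\[
\theta_0=\iota\kappa^3,\qquad \varphi=\frac{|\mathbf w|^2}{(|\mathbf w|^2+\theta_0^2)^{1/2}},\qquad
\vartheta=\kappa\sech(\kappa\,\cdot)*\varphi,\qquad \theta=\theta_0+\vartheta .
\]
We have $|\mathbf w|-\theta_0\le\varphi\le\min(|\mathbf w|,|\mathbf w|^2/\theta_0)$ and $|\mathbf w|_2^2\le C\kappa^3$. With~\eqref{back} and the definition of $\varpi$, this gives
\[
\theta_0\le\theta\le C\kappa^2,\qquad \int_\RR\vartheta\,dx\le C',\qquad \int_0^{T_\kappa}\vartheta\,dt\le C\varpi .
\]
The function $\vartheta$ is holomorphic for $|\im x|<1/\kappa$. For real $x$ and $|x'-x|\le8$, it satisfies
\begin{equation}\label{slow}
|\px\vartheta(x')|\le C\kappa\,\vartheta(x),\qquad |\pt\vartheta(x')|\le C\kappa^3 .
\end{equation}
The embedding $W^{1,1}\subset L^\infty$ on intervals of length $1/\kappa$ gives $|\ul w|+|\px\ul w|\le C\theta$ on $\RR$. Since $\kappa^4\le\theta_0$, Taylor's formula and~\eqref{back} yield
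\begin{equation}\label{dom}
|V_i/\theta|+|B_i/\theta|+|(\mathfrak a-g)/\theta^2|\le C\qquad\text{for }|\im x|\le3 .
\end{equation}

We now introduce the new horizontal variable and the radius:
\[
X=\Xi(t,x)=x+\frac\beta{\sigma_2}\int_0^t\!\!\int_{-\infty}^x\vartheta,\qquad
\sigma(t)=\sigma_2-\beta\theta_0t\in[\sigma_2/2,\sigma_2].
\]
Put $a=\px\Xi$ and $c=\pt\Xi$. By~\eqref{slow} and Lemma~\ref{shear}, for $|\im x|\le3$ we have
\begin{equation}\label{abound}
a-1=o(1),\qquad \px a=o(\kappa),\qquad |c|+|\pt a|+|\pt\theta/\theta|\le C'.
\end{equation}
So $\Xi(t,\cdot)$ is injective on this strip. Its inverse $\chi$ is holomorphic for $|\im X|<2$, and $\frac12|\im X|\le|\im\chi(X)|\le2|\im X|$. Comparing $L^2$ norms over complex strips, we get for every $r$
\begin{equation}\label{emb}
|f\circ\chi|_{r,\sigma}\le C_r|f|_{0,4\sigma_2},\qquad |f|_{r,\sigma_2/8}\le C_r|f\circ\chi|_{0,\sigma}.
\end{equation}

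In the rest of Section~\ref{sec:high} we write
\[
\|f\|_r=|f\circ\chi(t)|_{r,\sigma(t)},\qquad \|(\xi,\omega)\|_{\XX^r}=\|\xi\|_{r+1}+\|\omega\|_r,
\]
and $(\cdot,\cdot)_r$ is the inner product associated with $\|\cdot\|_r$. The operators $D$, $\Lambda$, $\Ch_\sigma$ and the norm $|\cdot|_*$ refer to the variable $X$. The derivative $\pt$ is taken at fixed $x$, except on $\tilde f=\Ch_\sigma(f\circ\chi)$.

Let $\alpha=\pm\frac12$. We have $|(\theta^\alpha)'|_*\le C\kappa\sup_\RR\theta^\alpha\le C'\kappa^{1/2}\inf_\RR\theta^\alpha$. So~\eqref{mult} gives
\begin{equation}\label{equiv}
\|\theta^\alpha f\|_r=(1+o(1))\,|\theta^\alpha\Lambda^r\tilde f|_2,\qquad
|(F,f)_r|\le2\|\theta^{-1/2}F\|_{r-1/2}\|\theta^{1/2}f\|_{r+1/2},
\end{equation}
for the indices $r$ used below. The motion of the coordinate produces dissipation exactly where the shear is.

\begin{Lemma}\label{diss}
For real $f$ and $2\le r\le3$,
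\[
\frac12\frac d{dt}\|f\|_r^2+\frac\beta{16}\|\theta^{1/2}f\|^2_{r+1/2}\le(\pt f,f)_r+C'\|f\|_r^2 .
\]
\end{Lemma}

\begin{proof}
We have $(\pt f)\circ\chi=(\pt+c\,\partial_X)(f\circ\chi)$. Let $c_+=c(\chi(X-i\sigma))$. By~\eqref{conj},
\begin{equation}\label{parab}
\widetilde{\pt f}=\pt\tilde f+(\re c_+)\partial_X\tilde f+d\,D\tanh(\sigma D)\tilde f,\qquad d=\beta\theta_0-\im c_+ .
\end{equation}
Now $\px c=\beta\vartheta/\sigma_2$ and $\im\chi(X-i\sigma)\le-\sigma_2/4$. By~\eqref{slow}, $-\im c_+\ge\beta\vartheta/8$, so that $d\ge\beta\theta/8$.

Take the $H^r$ product of~\eqref{parab} with $\tilde f$. The real transport term is $O(|\tilde f|^2_{H^r})$. Since $D\tanh(\sigma D)-\Lambda$ is bounded and $[\Lambda^{r-1/2},d]$ has order $r-\frac32$, the last term gives $\int d\,|\Lambda^{r+1/2}\tilde f|^2+O(|\tilde f|^2_{H^r})$. We conclude with~\eqref{equiv}.
\end{proof}

We also need to know that the main linear term keeps its form in the variable $X$.

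\begin{Lemma}\label{hilb}
One has $\big\|\px N^{-1}\omega-\frac1{1+\gamma}\partial_X\Lambda^{-1}\omega\big\|_{5/2}\le C\kappa^2\|\omega\|_{5/2}+C\|\omega\|_2$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{ell}(c), replacing $N$ by the flat operator $N^0(D_x)$ costs $C\kappa^2\|\omega\|_{5/2}$. Next,
\[
\frac{ik}{N^0(k)}-\frac{i\sgn k}{1+\gamma}=O(e^{-4\bar\sigma|k|}),
\]
so by~\eqref{emb} this multiplier contributes at most $C|\omega|_2$. The operator $i\sgn D-\partial_X\Lambda^{-1}$ has order $-2$.

It remains to consider $\mathcal J=i\sgn D_x-i\sgn D_X$. It is bounded on $L^2$. Writing both Hilbert transforms as integrals in the variable $Y=\Xi(t,y)$, we see that $\partial_X\mathcal J$ has the kernel
\[
\frac1\pi\left(\frac{\chi'(X)\chi'(Y)}{(\chi(X)-\chi(Y))^2}-\frac1{(X-Y)^2}\right).
\]
The singularity at $X=Y$ is removable, so the kernel is holomorphic for $|\im X|<2$. It is $O(|X-Y|^{-2})$, and by the maximum principle it is bounded for $|X-Y|\le1$. By Schur's test, $\partial_X\mathcal J$ maps $L^2$ into $H^0_1\subset H^{3/2}_\sigma$. Thus $\|\mathcal J\omega\|_{5/2}\le C|\omega|_2$.
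\end{proof}

\subsubsection{The linearized system}
\begin{Proposition}\label{Phigh}
For $\beta$ large enough, there is $\Gamma=o(\kappa^{-1})$ such that the following holds. If the right-hand side of~\eqref{maxreg} is finite, the system $\pt R+\px SAR=F$ has a unique solution with initial value $R^0$ for which the left-hand side is finite, and
\begin{equation}\label{maxreg}
[\![R]\!]:=\sup_t e^{-\Gamma t}\|R\|_{\XX^2}+\|e^{-\Gamma t}R\|_{L^2\XX^{5/2}}
\le C'\kappa^{-9}\big(\|R^0\|_{\XX^2}+\|e^{-\Gamma t}F\|_{L^2\XX^{3/2}}\big).
\end{equation}
\end{Proposition}

\begin{proof}
With $R=(\xi,\omega)$, the system is
\[
\pt\xi+\px\dot q=F_1,\qquad \pt\omega+g\px\xi+\px G=F_2,\qquad G=(\mathfrak a-g)\xi+\T^*\dot q-\mathcal Q\xi,
\]
with $\dot q$ as in~\eqref{linear}. We use
\begin{gather*}
E=g\|\xi\|_{5/2}^2+\|\theta\xi\|_3^2+\tfrac1{1+\gamma}\|a^{-1/2}\omega\|_2^2,\\
\mathcal D_1=\|\theta^{3/2}\xi\|_{7/2}^2+\|\theta^{1/2}\omega\|_{5/2}^2,\qquad \mathcal D=\mathcal D_1+\|\theta^{1/2}\xi\|_3^2 .
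\end{gather*}
Apply Lemma~\ref{diss} to $\xi$, $\theta\xi$ and $a^{-1/2}\omega$. This produces a dissipation at least $\beta\mathcal D/C$. By~\eqref{abound}, the terms containing $\pt\theta$ or $\pt a$ are bounded by $C'E$. The forcing contributes at most $C\|F\|_{\XX^{3/2}}\|R\|_{\XX^{5/2}}$.

\smallskip
\emph{Step 1: Terms absorbed by the dissipation.} Let $\alpha=\pm\frac12$ and $r\in\{2,\frac52\}$. Lemma~\ref{ell}(c) with $m=\theta^\alpha$, together with~\eqref{slow} and~\eqref{dom}, gives
\begin{gather*}
\|\theta^\alpha N_if\|_r+\|\theta^\alpha\px f\|_r\le C\|\theta^\alpha f\|_{r+1},\qquad
\|\theta^\alpha N^{-1}f\|_{r+1}\le C\|\theta^\alpha f\|_r,\\
\|\theta^\alpha\T f\|_r\le C\|\theta^{\alpha+1}f\|_{r+1}.
\end{gather*}
The bound for $\px$ holds for every $r$. It follows that
\[
\|\theta^{1/2}\dot q\|_{7/2}\le C\mathcal D_1^{1/2},\qquad
\|\theta^{-1/2}G\|_{5/2}\le C\big(\|\theta^{1/2}\dot q\|_{7/2}+\|\theta^{3/2}\xi\|_{7/2}\big)\le C\mathcal D_1^{1/2}.
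\]
By~\eqref{equiv},
\begin{equation}\label{top}
|(\theta\px\dot q,\theta\xi)_3|+|(a^{-1/2}\px G,a^{-1/2}\omega)_2|\le C\mathcal D_1 .
\end{equation}
In the same way,
\[
|(\px N^{-1}\T\xi,\xi)_{5/2}|\le C\|\theta^{-1/2}\T\xi\|_2\|\theta^{1/2}\xi\|_3\le C\mathcal D .
\]

\smallskip
\emph{Step 2: The gravity terms.} What is left is $g$ times
\[
I=(\px N^{-1}\omega,\xi)_{5/2}+\tfrac1{1+\gamma}(a^{1/2}\partial_X\xi,a^{-1/2}\omega)_2 .
\]
We use Lemma~\ref{hilb} in the first term, and~\eqref{mult} with $|a'|_*=o(\kappa)$ in the second. The leading parts cancel, because $(\partial_X\Lambda^{-1}\omega,\xi)_{5/2}=-(\omega,\partial_X\xi)_2$. Hence
\begin{align*}
|I|&\le o(\kappa)\big(\|\omega\|_{5/2}\|\xi\|_{5/2}+\|\xi\|_3\|\omega\|_2\big)+CE\\
&\le o(\kappa)\,\theta_0^{-1/2}(\mathcal DE)^{1/2}+CE\ \le\ \mathcal D+o(\kappa^{-1})E .
\end{align*}

\smallskip
\emph{Step 3: The estimate.} The constants in front of $\mathcal D$ and $\mathcal D_1$ in Steps~1 and~2 do not depend on $\beta$. We can therefore fix $\beta$ so that
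\[
E'+\mathcal D\le2\Gamma E+C\|F\|_{\XX^{3/2}}\|R\|_{\XX^{5/2}},\qquad 0\le\Gamma=o(\kappa^{-1}).
\]
Since $\theta_0^3\|R\|^2_{\XX^{5/2}}\le C\mathcal D$ and $C^{-1}\theta_0^2\|R\|^2_{\XX^2}\le E\le C\|R\|^2_{\XX^2}$, this gives~\eqref{maxreg}.

\smallskip
\emph{Step 4: Existence.} We use Lions' theorem~\cite[Chapter~3]{LM}. Let $V\subset H\subset V'$ be a Hilbert triple, and let $\mathcal L(t):V\to V'$ be bounded and measurable, with $\langle\mathcal Lf,f\rangle\ge c_0\|f\|_V^2-C_0\|f\|_H^2$ and $c_0>0$. Then $f'+\mathcal Lf=F$, with $f(0)\in H$ and $F\in L^2V'$, has a unique solution in $L^2V\cap H^1V'\subset C^0H$.

Fix $\kappa$ and take $f=(\widetilde{\theta\xi},\widetilde{a^{-1/2}\omega})$, $H=H^3\times H^2$ and $V=H^{7/2}\times H^{5/2}$. By~\eqref{parab} the system has the above form. The term $g\px\xi$ is bounded on $H$. The proof of Lemma~\ref{diss} and~\eqref{top} give the coercivity. The regularity of the solution justifies the computations of the previous steps.
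\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\emph{Step 1: Existence.} We look for $W=W_K+R$. The equation is
\[
\pt R+\px SAR=-\px\mathcal R(R)-(1-\Pi_K)\px\F(W_K,b),\qquad R(0)=(1-\Pi_K)W^0,
\]
where $\mathcal R(R)=\F(W_K+R,b)-\F(W_K,b)-SAR$. Given $R$ and $R'$, put $\Delta=R-R'$, $P_\tau=(W_K+R'+\tau\Delta,b)$ and $\ul P=(\ul W,\ul b)$. Then
\[
\mathcal R(R)-\mathcal R(R')=\int_0^1\big(D_W\F(P_\tau)-D_W\F(\ul P)\big)\Delta\,d\tau .
\]
By translation invariance,
\[
\px\big(D_W\F(P)\Delta\big)=D_W\F(P)\px\Delta+DD_W\F(P)(\px P,\Delta).
\]
By Proposition~\ref{Pmid}, \eqref{res} and~\eqref{emb}, $(W_K,b)-\ul P$ is $O(\kappa^n)$ in $\XX^{5/2}\times H^{7/2}$, and $\ul P$ is $o(1)$ in the same space. We apply Lemma~\ref{ell}(a) in the variable $X$. As long as $R$ and $R'$ are small in $\XX^{3/2}$, it gives
\begin{align*}
\|\px(\mathcal R(R)-\mathcal R(R'))\|_{\XX^{3/2}}
&\le C\big(\kappa^n+\|R\|_{\XX^{3/2}}+\|R'\|_{\XX^{3/2}}\big)\|\Delta\|_{\XX^{5/2}}\\
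&\quad+C\big(\kappa^n+\|R\|_{\XX^{5/2}}+\|R'\|_{\XX^{5/2}}\big)\|\Delta\|_{\XX^{3/2}} .
\end{align*}
Let $\varepsilon=e^{-\sigma_1K/4}$. Since $\Gamma T_\kappa=o(\kappa^{-4})=o(K)$, we have $\varepsilon e^{\Gamma T_\kappa}\le e^{-\sigma_1K/8}$. On the ball $[\![R]\!]\le\varepsilon$, the map obtained by solving the linear system of Proposition~\ref{Phigh} thus has Lipschitz constant at most
\[
C'\kappa^{-9}\big(\kappa^n+e^{-\sigma_1K/8}\big)\le\tfrac12 .
\]
By~\eqref{expsmall} and~\eqref{emb}, it sends $0$ to a point of norm at most $C'\kappa^{-9}T_\kappa^{1/2}\varepsilon^2\le\varepsilon/2$. It therefore has a fixed point $R$, and $\|R\|_{\XX^2}\le e^{-\sigma_1K/8}$.

\smallskip
\emph{Step 2: Estimates.} We return to the variable $x$. By~\eqref{emb} and Proposition~\ref{Pmid}, $|W-\ul W|_{r,\sigma_2/8}\le C_r\kappa^n$ for every $r$. Since $W$ is continuous in $L^2$, it is continuous in every $H^r_{\sigma_2/16}$. By the equation and Lemma~\ref{ell}(a), it is $C^1$ in every $H^r_{\sigma_*}$, with $\sigma_*=\sigma_2/32$. After the rescaling~\eqref{scale}, and because $n=s+25$,
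\begin{equation}\label{close}
|U-\ul U|_{H^{s+4}}\le C\mu^2 .
\end{equation}
Together with Proposition~\ref{Plow}, this gives~\eqref{error} and the bound on $U$. The bound on $\pt U$ follows from the equation and Lemma~\ref{ell}(b).

\smallskip
\emph{Step 3: Uniqueness.} Let another solution be continuous in $\XX^{3/2}_\sigma$; we may assume $0<\sigma\le\sigma_*$. Suppose that it agrees with $W$ at a time $t_0$. Near $t_0$, both lie in the ball of Lemma~\ref{ell}(a). Their difference $\Delta$ then satisfies
\[
\|\Delta(t)\|_{\XX^{3/2}_{\sigma'}}\le\frac C{\sigma''-\sigma'}\int_{t_0}^t\|\Delta\|_{\XX^{3/2}_{\sigma''}},\qquad 0\le\sigma'<\sigma''\le\sigma .
\]
Iterating $p$ times with steps $\sigma/p$ bounds $\|\Delta(t)\|_{\XX^{3/2}_0}$ by $C(Cp(t-t_0)/\sigma)^p/p!$. This tends to $0$ as $p\to\infty$ when $t-t_0$ is small. Hence the two solutions coincide. \qed

\section{Overview of results and discussion}\label{sec:disc}
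The waves generated by a ship starting from rest are described by an exact solution of the two-layer Euler equations, without surface tension, over any multiple of the KdV time. The forced KdV equations approximate this solution within $O(\mu)$, uniformly in the Froude number, and the rate is attained at the critical speed. The Kelvin-Helmholtz instability is present in the equations, but the shear does not stay long enough at any point to destroy the analyticity of the interface.

The results have the following limits. Because of the ill-posedness~\cite{ITT,KL}, one cannot expect existence for all Sobolev initial data. We do not claim that $\sqrt\mu$ is the smallest admissible width for the strip, and we have not tried to reduce $s_*$, which is much larger than the regularity used in the conditional estimates of~\cite{D}. The proof does not cover small positive surface tension, for which short waves are no longer slow. The strongly nonlinear regime, the three-dimensional problem and the ship towed by a constant force, all discussed in~\cite{D}, are not treated here.

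\appendix
\section{Proof of Lemma~\ref{ell}}\label{app:ell}
Consider one layer $\{\eta<z<h+b\}$, with Dirichlet data $q$ below and $p$ above. Let $\mathcal N(q,p)=-(\partial_z-\eta_x\px)\Psi|_{z=\eta}$, where $\Psi$ is the harmonic extension. The upper layer corresponds to $h=1$ and $p=\Fr\,b$. The lower layer corresponds, after reflection, to $h=1/\delta$ and $b=p=0$. In both cases $\sigma/h\le\frac12$.

\smallskip
\emph{Step 1: The flat problem.} Let $\mathcal S=\RR\times(0,h)$ and $\sigma_z=\sigma(1-z/h)$. For an integer $r\ge0$, let
\[
\|F\|_{\Y^r}=\sum_{i\le r}\big\|\Lambda^{r-i}\cosh(\sigma_zD)\partial_z^iF\big\|_{L^2(\mathcal S)} .
\]
This norm is equivalent to $\sum_\pm\|F(X\pm i\sigma_z,z)\|_{H^r(\mathcal S)}$. Hence $\Y^2$ is an algebra, and the functions $m(X)$ with $|m|_*<\infty$ are multipliers of $\Y^r$. The trace at $z=0$ maps $\Y^r$ into $H^{r-1/2}_\sigma$ for $r\ge1$. For $r=0$ the same is true of the normal trace of a field whose divergence is in $\Y^0$. The lifting
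\[
\mathsf E(q,p)=(1-z/h)e^{-z\Lambda}q+(z/h)e^{-(h-z)\Lambda}p
\]
maps $H^{r+1/2}_\sigma\times H^{r+1/2}$ into $\Y^{r+1}$. No analyticity of $p$ is needed, because $\sigma_z\le(h-z)/2$.

Let $\Delta\Psi=\nabla\cdot F+f$ in $\mathcal S$, with zero boundary values. For each frequency $k$, multiply by $e^{2\sigma_z|k|}\overline{\hat\Psi}$ and put $\Phi=e^{\sigma_z|k|}\hat\Psi$. Up to sign, the real part of the left-hand side integrates to
\[
\int_0^h|\partial_z\Phi|^2+(1-\sigma^2/h^2)k^2|\Phi|^2\,dz .
\]
This is coercive, by Poincar\'e's inequality. Higher $z$-derivatives are read from the equation. Thus, with boundary data $(q,p)$,
\begin{equation}\label{flat}
\|\Psi\|_{\Y^{r+1}}\le C\big(\|F\|_{\Y^r}+\|f\|_{\Y^r}+|q|_{r+1/2,\sigma}+|p|_{H^{r+1/2}}\big).
\end{equation}

\smallskip
\emph{Step 2: Proof of (a).} Flatten the layer by $(X,z)\mapsto(\chi(X),z+\varrho)$, with $\varrho=\mathsf E(\eta,b)\in\Y^3$. Laplace's equation becomes $\nabla\cdot P\nabla\Psi=0$, and $\mathcal N=-a\,e_z\cdot P\nabla\Psi|_{z=0}$, where
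\[
P=\begin{pmatrix}a(1+\varrho_z)&-a\varrho_X\\[2pt]-a\varrho_X&\dfrac{a^{-1}+a\varrho_X^2}{1+\varrho_z}\end{pmatrix}.
\]
The matrix $P-I$ is a small multiplier of $\Y^2$ and depends holomorphically on $(\eta,b)$. By~\eqref{flat} and a Neumann series, $\mathcal N:H^{5/2}_\sigma\times H^{5/2}\to H^{3/2}_\sigma$ is bounded and holomorphic in $(\eta,b)$. It is within $C\varepsilon_0$ of its value at $a=1$, $\eta=b=0$.

Hence $N$ is close to $N^0(D_X)$, and is invertible. Then $q=N^{-1}(w-\gamma\mathcal N(0,\Fr\,b))$, where $\mathcal N$ refers to the upper layer. The functions $w_i$, $B_i$, $V_i$ and $\mathcal B$ are obtained from $q$ through $\mathcal N$ and operations in the algebra $H^{3/2}_\sigma$. This proves (a).

\smallskip
\emph{Step 3: Proof of (b).} Estimate~\eqref{flat} and the trace bounds are unaffected by a Fourier weight in $x$. So it suffices to show that the norms $\|\cdot\|_{[j]}$ built on $\Y^2$ and on $H^{3/2}$ are algebra norms, uniformly in $\kappa$.

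The norm $\|\psi\|_{(k)}=\sum_{i\le2}\langle k\rangle^{2-i}\|\partial_z^i\psi\|_{L^2(0,h)}$ satisfies $\|\psi\psi'\|_{(k+l)}\le C\|\psi\|_{(k)}\|\psi'\|_{(l)}$. Young's inequality and $\int(\kappa+k^2/\kappa)^{-1}dk=\pi$ give
\[
\|FG\|_{\Y^2}\le C\int\|\hat F(k,\cdot)\|_{(k)}dk\ \|G\|_{\Y^2}\le C\|F\|_{[1]}\|G\|_{\Y^2}.
\]
Leibniz's rule now gives $\|FG\|_{[j]}\le C_j\|F\|_{[j]}\|G\|_{[j]}$. The case of $H^{3/2}$ is the same.

\smallskip
\emph{Step 4: Proof of (c).} Take $p=0$ and $\varrho=(1-z/h)\eta+(z/h)b$. Then $P-I$ is a small multiplier of $\Y^r$ for $0\le r\le3$. The function $m\Psi$ solves the same problem with $\partial_X$ replaced by $\partial_X-m'/m$, which is another small perturbation covered by~\eqref{flat}.

As in Step~2, $mN_im^{-1}:H^{r+1/2}_\sigma\to H^{r-1/2}_\sigma$ is holomorphic in $(\eta,b)$ and within $C\varepsilon_0$ of $N_i^0(D_X)$. Interpolation gives the intermediate indices, and $mNm^{-1}$ is inverted by a Neumann series. The Lipschitz bounds follow from Cauchy's inequalities, after decreasing $\varepsilon_0$. \qed

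\section{Proof of Proposition~\ref{sharp}}
Since $\Fr=1$, we have $u_+(t,x)=\mathcal U(\mu t,x-t)$, where $\mathcal U$ does not depend on $\mu$. The forcing is not zero, so $\mathcal U_0=\mathcal U(\tau_0,\cdot)\ne0$ for some $\tau_0\in(0,T)$. The function $G_0=\nu\,\mathcal U_0''+\frac\lambda6\mathcal U_0^2\in L^2$ is not zero. Indeed, otherwise $\mathcal U_0$ would be convex or concave, and it tends to zero at infinity.

The integration by parts in the proof of Lemma~\ref{shear}, with $\phi_\rho$ replaced by $1$, gives $|u_-|_2^2\le C\mu$. By interpolation, $u_-=o(1)$ in $H^1$. Also $\M=0$, so $\ul u_\pm-u_\pm=O(\mu)$ in $H^j$.

Let $e_-=\ul u_--u_-$ and $t_0=\tau_0/\mu$. By Lemma~\ref{expand} and~\eqref{diag}, for $t_0\le t\le t_0+1$,
\[
(\pt-\px)e_-=-\mu\,G_0'(x-t)+o(\mu)\quad\text{in }L^2 .
\]
Integrating along the characteristics gives
\[
e_-(t_0+1,x-1)-e_-(t_0,x)=\frac\mu2\big(G_0(x-t_0-2)-G_0(x-t_0)\big)+o(\mu).
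\]
A nonzero function in $L^2$ is not periodic, so $|G_0(\cdot-2)-G_0|_2>0$. Hence $\sup_t|e_-|_2\ge c\mu$ for some $c>0$ and all small $\mu$. We conclude with~\eqref{close}. \qed

\end{document}
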